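\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\u{\mathfrak u}
\def\t{\mathfrak t}
\def\k{\mathfrak k}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\b{\mathfrak b}
\def\H{\mathcal H}
\def\w{\mathbf w}
\def\bu{\mathbf u}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\Im{\mathrm{Im}}
\def\diag{\mathrm{diag}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Dual Group Orbits, Triangular Factorization, and the Evens-Lu Momentum Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=U/K$ be a simply connected compact symmetric space carrying the Evens-Lu
Poisson structure, and let $G=N^-AU$ be the complexification of $U$. Caine proved
that each symplectic leaf of $X$ has a Hamiltonian torus action whose momentum map
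is read off from the triangular factorization of the Cartan embedding. A short
proof of this theorem is given. The momentum map is extended from the leaf to an
orbit of the dual group $N^-A$, where it is given by a character of that group.
Hamilton's equation then follows in one line from the fact that the Killing form is
real on the Lie algebra of $U$. The accompanying description of the symplectic
foliation is also proved, directly from the polar, Iwasawa, and Birkhoff
decompositions of $G$.
\end{abstract}

\section{Introduction}

Let $U$ be a simply connected compact Lie group, let $K$ be the fixed point set of
an involution $\theta$ of $U$, and let $G$ be the complexification of $U$. A
triangular decomposition $\g=\n_-+\h+\n_+$ compatible with $\u$ gives $U$ a Poisson
Lie group structure with dual group $N^-A$. From these data Evens and Lu
(\cite{EL}) obtain a homogeneous Poisson structure $\pi$ on $X=U/K$. Foth and Lu
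(\cite{FL}) related its symplectic leaves to the orbits of the real form $G_0$ dual
to $U$.

When the triangular decomposition is $\theta$-stable, Caine (\cite{Caine}) showed
that the leaves are indexed by the points $\w$ of the Cartan embedding which
normalize the maximal torus. On the leaf through $\w$ there is a factorization
$uu^{-\theta}=\ell\w h\ell^{*\theta}$ with $\ell\in N^-$ and $h$ diagonal. His main
result, Theorem 2 of \cite{Caine}, states that a torus $T_w$ acts on this leaf with
momentum map $\langle\frac12 i\theta(\log|h|),\cdot\rangle$. This paper gives a
simpler proof of that theorem, for every leaf and with the same normalization.

The proof in \cite{Caine} starts from two structure theorems of Pickrell
(\cite{pickrell}), one parametrizing the Birkhoff layers of $X$ and one refining
the factorization. The factorization is then differentiated, the result is
projected to a model of the cotangent space, and the Poisson tensor is applied with
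the help of two auxiliary identities. A second route is due to Caine and Pickrell
(\cite{CP}). They compute a momentum map for an explicit two-form on a double coset
space of $G_0$, and identify that space with the leaf by a separate calculation.

The observation used here is that the factorization never has to be differentiated
in a general direction. Inside $G/G_0$, every Hamiltonian vector is the velocity of
a one parameter subgroup of $N^-A$, and along an orbit of $N^-A$ the function
$\log h$ changes by a homomorphism. So the only derivative needed is that of a
homomorphism. Neither Pickrell's theorems nor an explicit formula for the Poisson
tensor or the symplectic form is required.

Several ingredients are borrowed, and all of them are proved below. Lemma
\ref{anchor} goes back to \cite{EL} and is displayed in \cite[\S3]{FO}. Lu and
Yakimov (\cite[\S2]{LY}) showed in general that the leaves of such structures are
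the components of intersections of orbits. Momentum maps built from the
$A$-component of the dual group appear in the work of Lu and Ratiu (\cite{LR}). The
closest earlier argument is that of Foth and Otto (\cite[Lemma 3.3]{FO}) for
$G_0$-orbits in $G/U$. There the Iwasawa projection is defined on the whole ambient
space, and its full differential is computed. In the compact case $h$ is defined
only on a layer, which may have positive codimension. The calculation in section
\ref{momentum} can be viewed as the transpose of theirs, a form in which no
transverse derivative occurs. Finally, the square root in section \ref{foliation}
is the classical device for finding orbit representatives on symmetric spaces
(\cite{Matsuki}, \cite{Rossmann}, \cite{Springer}; see also \cite{pickrell}).

Section \ref{poisson} fixes notation and computes the Hamiltonian vectors. In
section \ref{leaves} the leaves are placed inside $N^-A$-orbits, and in section
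\ref{momentum} the main theorem is proved. Section \ref{foliation}, on which that
proof does not depend, establishes the statements about the foliation which
\cite{Caine} draws from \cite{pickrell}. Section \ref{comments} compares
conventions with the earlier papers, and section \ref{example} treats the
two-sphere.

\section{Poisson Geometry of $G/G_0$\label{poisson}}

Let $U$, $\theta$, $K$, and $G$ be as above. The group $K$ is connected, and every
simply connected compact symmetric space, irreducible or not, has the form $U/K$.
Extend $\theta$ holomorphically to $G$, write $g\mapsto g^{-*}$ for the Cartan
involution fixing $U$, and put
\[
g^\dagger=g^{*\theta},\qquad \sigma(g)=(g^\dagger)^{-1}.
\]
The fixed point set $G_0$ of $\sigma$ is a real form of $G$ with Lie algebra
$\g_0=\k+\p$, where $\p\subset i\u$. The polar decomposition $G=U\exp(i\u)$
restricts to $G_0=K\exp(\p)$. Hence $G_0$ is connected and $G_0/K$ is contractible.

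Fix a $\theta$-stable triangular decomposition $\g=\n_-+\h+\n_+$ with
$(\n_\pm)^*=\n_\mp$. Stability is the standing hypothesis in \cite{Caine}, and it
can always be arranged by moving the basepoint: $\k$ contains a regular element of
$\u$ (\cite[6.60]{Knapp}), which can be conjugated into $i$ times the positive
chamber. Set $\t=\h\cap\u$ and $\h_\R=i\t$, and let $N^\pm$, $H$, $T$, $A$ be the
connected groups with Lie algebras $\n_\pm$, $\h$, $\t$, $\h_\R$. The
anti-automorphism $\dagger$ exchanges $N^-$ with $N^+$ and preserves $U$, $T$, and
$A$. The dual group and its Lie algebra will be written
\[
B=N^-A,\qquad \b=\n_-+\h_\R .
\]

Two textbook decompositions will be used.
\begin{itemize}
\item \emph{Iwasawa.} The maps $B\times U\to G$ and $\exp\colon\b\to B$ are
diffeomorphisms. The $U$-factor of $g$ is denoted $\bu(g)$.
\item \emph{Birkhoff.} The group $G$ is the disjoint union of the submanifolds
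$\Sigma_w=N^-wHN^+$, for $w\in N_U(T)/T$, and multiplication
$(N^-\cap wN^-w^{-1})\times wH\times N^+\to\Sigma_w$ is a diffeomorphism. Each
$g\in G$ lies in $N^-mN^+$ for exactly one $m\in N_G(H)=N_U(T)A$, called the
\emph{middle factor} of $g$.
\end{itemize}

Let $G$ act on itself by $g\cdot x=gxg^\dagger$. The stabilizer of $1$ is $G_0$, so
$M=G\cdot 1$ is a copy of $G/G_0$. Its points satisfy $x^\dagger=x$. Since
$u\cdot1=uu^{-\theta}$, the Cartan embedding identifies $X$ with the orbit
$U\cdot 1\subset M$, and this identification is made from now on. For $Z\in\g$ let
$\kappa(Z)$ be the vector field $x\mapsto\frac{d}{ds}\big|_{s=0}e^{sZ}\cdot x$, and
let $\g_x$ be the Lie algebra of the stabilizer of $x\in M$.

Write $\langle\cdot,\cdot\rangle$ for the Killing form and $(\cdot,\cdot)$ for its
imaginary part. The subalgebras $\u$, $\b$, and $\g_x$ are Lagrangian for
$(\cdot,\cdot)$, the last because it is a real form. As $T_xM=\g/\g_x$, the
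covectors at $x$ are exactly the functionals
\[
\alpha_Z\colon \kappa(Z')_x\mapsto (Z,Z'),\qquad Z\in\g_x .
\]
Evens and Lu define $r\in\bigwedge^2\g$ by
\[
r(\xi+Y,\xi'+Y')=(\xi',Y)-(\xi,Y'),\qquad \xi,\xi'\in\b,\quad Y,Y'\in\u ,
\]
and show that $\Pi=\frac12\kappa(r)$ is a Poisson structure. They work on the
$G$-orbit of $\g_0$ in the variety of Lagrangian subalgebras, which $M$ covers
equivariantly by $x\mapsto\g_x$. On $M$, therefore,
$\Pi(\alpha_Z,\alpha_{Z'})=\frac12r(Z,Z')$. Put
$\Pi^\natural(\alpha)=\Pi(\alpha,\cdot)$.

\begin{lemma}\label{anchor}
If $Z=\xi+Y\in\g_x$ with $\xi\in\b$ and $Y\in\u$, then
\[
\Pi^\natural(\alpha_Z)=\kappa(Y)_x=-\kappa(\xi)_x .
\]
\end{lemma}
\begin{proof}
For $Z'=\xi'+Y'\in\g_x$ one has $0=(Z,Z')=(\xi,Y')+(\xi',Y)$. Hence
$\frac12r(Z,Z')=(\xi',Y)=(Z',Y)=\alpha_{Z'}(\kappa(Y)_x)$. This is the first
equality, and the second holds because $\kappa(Z)_x=0$.
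\end{proof}

In particular $\Pi$ is tangent to $X$. Its restriction to $X$ is the \emph{Evens-Lu
Poisson structure} $\pi$. Covectors on $M$ will be restricted to $X$, or to a leaf,
without change of notation.

\section{Leaves, Orbits, and Triangular Factorization\label{leaves}}

Recall that the symplectic leaves are the maximal connected integral manifolds of
the image of $\pi^\natural$, and that every connected integral manifold is an open
submanifold of a leaf (\cite[Chapter 4]{CFM}).

\begin{prop}\label{intersection}
The symplectic leaf through $x=u\cdot 1\in X$ is $X\cap(B\cdot x)$. It is a
submanifold of the orbit $B\cdot x$, and it is the image of the smooth map
\[
\Psi_u\colon G_0\to B\cdot x,\qquad \Psi_u(g)=\bu(ug)\cdot 1 .
\]
\end{prop}
\begin{proof}
Since $\g=\b+\u$, the orbit $B\cdot x$ is transverse to $X$. The intersection is
thus a submanifold of the orbit, with tangent space
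$\kappa(\u)_y\cap\kappa(\b)_y$ at $y$. The equation $\kappa(Y)_y=-\kappa(\xi)_y$
means that $\xi+Y\in\g_y$, so by lemma \ref{anchor} this tangent space is the image
of $\pi^\natural$.

If $g\in G_0$ and $ug=bv$ with $b\in B$ and $v\in U$, then
$\Psi_u(g)=v\cdot1=b^{-1}\cdot x$ lies in the intersection. Conversely, if
$v\cdot 1=b^{-1}\cdot x$, then $g=u^{-1}bv$ lies in $G_0$ and $\Psi_u(g)=v\cdot1$.
So the intersection is $\Psi_u(G_0)$, which is connected.

These intersections partition $X$ into connected integral manifolds. Each is open
in a leaf and leaves are connected, so they are the leaves.
\end{proof}

Now let $\w\in X\cap N_U(T)$, let $w=\w T$ be its class in the Weyl group, and let
$S_\w$ be the leaf through $\w$. It will be seen in section \ref{foliation} that
every leaf is of this form. For $\ell\in N^-$ and $a\in A$, the definition of the
action gives
\begin{equation}\label{factor}
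\ell a\cdot\w=\ell\,\w h\,\ell^{*\theta},\qquad\text{where}\quad
h=(\w^{-1}a\w)\,a^\theta\in A .
\end{equation}
Since $\ell^{*\theta}\in N^+$, this is already a triangular factorization, with
middle factor $\w h$. The \emph{diagonal part} $h$ therefore depends only on the
point $\ell a\cdot \w$. It is smooth on $B\cdot\w$ because its pullback to $B$ is
smooth. Proposition \ref{intersection} now gives the following.

\begin{corollary}\label{diagonal}
The leaf $S_\w$ lies in $\Sigma_w$. Each of its points has the form
$\ell\w h\ell^{*\theta}$ with $\ell\in N^-$ and $h\in H$. The factor $h$ is unique,
depends smoothly on the point, and equals $|h|=\sqrt{h^*h}$.
\end{corollary}

\section{The Momentum Map\label{momentum}}

Let $\t_w=\{V\in\t\colon\Ad(w)\theta V=V\}$ and $T_w=\exp(\t_w)$. As in
\cite{Caine}, this torus acts on $X$ from the right, with $t$ sending $uK$ to
$t^{-1}uK$. The vector field generated by $V\in\t_w$ is then $-\kappa(V)$. A
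momentum map is an invariant map $\mu$ to $\t_w^*$ whose components $\mu_V$ satisfy
$\pi^\natural(d\mu_V)=-\kappa(V)$.

\begin{thm}[Caine]\label{main}
The torus $T_w$ preserves the symplectic leaf $S_\w$, and its action there is
Hamiltonian with momentum map
\[
\mu\colon S_\w\to\t_w^*,\qquad
\mu(uK)=\langle\tfrac12 i\theta(\log|h|),\cdot\rangle ,
\]
where $h$ is the diagonal part of $uu^{-\theta}$.
\end{thm}
\begin{proof}
An element $t\in T_w$ satisfies $t\cdot\w=t\w t^{-\theta}=\w$, so
$t\cdot(\ell a\cdot\w)=(t\ell t^{-1})a\cdot\w$. Thus $T_w$ preserves
$S_\w=X\cap(B\cdot\w)$ and leaves $h$ unchanged.

The formula for $\mu$ makes sense on all of $B\cdot\w$. For $V\in\t_w$, equation
(\ref{factor}) gives
\[
\mu_V(\ell a\cdot\w)=\tfrac12\langle i\log a,\Ad(w)\theta V+V\rangle
=\langle i\log a,V\rangle=-(\log a,V).
\]
The right side is a homomorphism $B\to\R$. Its derivative is $-(\cdot,V)$, since
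$\n_-$ is orthogonal to $\h$. Hence $d\mu_V(\kappa(\xi))=-(\xi,V)$ for all
$\xi\in\b$, at every point of the orbit.

Let $x\in S_\w$ and $Z=\xi+Y\in\g_x$. By lemma \ref{anchor}, and because $(Y,V)=0$,
\[
\pi(d\mu_V,\alpha_Z)=-d\mu_V(\pi^\natural\alpha_Z)=d\mu_V(\kappa(\xi))
=-(\xi,V)=-(Z,V)=\alpha_Z(-\kappa(V)).
\]
Every covector at $x$ is some $\alpha_Z$, so $\pi^\natural(d\mu_V)=-\kappa(V)$.
\end{proof}

\section{The Symplectic Foliation\label{foliation}}

This section shows that theorem \ref{main} covers every leaf, and describes how the
leaves fill the \emph{Birkhoff layers} $X\cap\Sigma_w$. The results are those of
\cite{pickrell} as interpreted in \cite[\S3]{Caine}.

Given $\w\in N_U(T)$ with $\w^\dagger=\w$, define an automorphism of $G$ by
$\tau(g)=\w\sigma(g)\w^{-1}$. Then
\begin{equation}\label{tau}
g\cdot\w=g\,\tau(g)^{-1}\w\qquad\text{and}\qquad (g\w)^\dagger=\tau(g)^{-1}\w .
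\end{equation}
So $g$ stabilizes $\w$ if and only if $\tau(g)=g$, and $g\w$ is fixed by $\dagger$
if and only if $\tau(g)=g^{-1}$.

\begin{lemma}\label{log}
\emph{(a)} $M\cap U=X$.
\emph{(b)} If $\xi\in\b$ and $\tau(e^\xi)=e^{\pm\xi}$, then $\tau(\xi)=\pm\xi$.
\end{lemma}
\begin{proof}
(a) Suppose that $g\cdot1\in U$, and let $g=up$ be the polar decomposition. Then
$v=p\cdot 1=pp^\theta$ is in $U$. Both sides of $p=v\,(p^\theta)^{-1}$ are polar
decompositions, so $v=1$ and $g\cdot 1=u\cdot1\in X$. The reverse inclusion is
clear.

(b) The operators $\ad(\xi)$ and $\ad(\tau(\xi))$ have real eigenvalues, and the
exponential is injective on operators with real eigenvalues.
\end{proof}

\begin{thm}\label{structure}
Each symplectic leaf contains exactly one point of $N_U(T)$. Consequently
$X\cap\Sigma_w$ is the disjoint union of the leaves $S_\w$ with $\w\in X\cap w$. For
such a point $\w=\w_1\w_1^{-\theta}$, with $\w_1\in U$, the following hold.
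\begin{enumerate}
\item[(a)] The group $R=\w_1^{-1}B\w_1\cap G_0$ is contractible. The leaf $S_\w$ is
diffeomorphic to $R\backslash G_0/K$ and is contractible.
\item[(b)] The only fixed point of $T_w$ in $S_\w$ is $\w$.
\item[(c)] The component of $X\cap\Sigma_w$ containing $\w$ is $T\cdot S_\w$, the
union of the leaves $t\cdot S_\w=S_{t\cdot\w}$ for $t\in T$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $x\in X$. By the Birkhoff decomposition, $x=b_1\w b_2^\dagger$ with
$b_1,b_2\in B$ and $\w\in N_U(T)$. Here $\w$ is the unitary part of the middle
factor of $x$. It is therefore determined by $x$ and constant on $B\cdot x$, which
proves uniqueness. Also $x^\dagger=x$ forces $\w^\dagger=\w$. Write
$b_2^{-1}\cdot x=b_2^{-1}b_1\w=e^\xi\w$ with $\xi\in\b$. This point is fixed by
$\dagger$, so $\tau(\xi)=-\xi$ by lemma \ref{log}(b). Then (\ref{tau}) gives
$e^\xi\w=e^{\xi/2}\cdot\w$, and so $\w\in B\cdot x$. By lemma \ref{log}(a) and
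proposition \ref{intersection}, $\w$ lies on the leaf through $x$.

(a) The group $\w_1R\w_1^{-1}$ is the stabilizer of $\w$ in $B$. By lemma
\ref{log}(b) it equals $\exp(\b\cap\g_\w)$, so $R$ is contractible. The map
$\Psi=\Psi_{\w_1}\colon G_0\to S_\w$ is onto, and $\Psi(g')=\Psi(g)$ if and only if
$\w_1g'\in B\w_1gK$, that is, $g'\in RgK$. For $u=\bu(\w_1g)$ and $Z\in\g_0$ one has
$\bu(\w_1ge^{sZ})=\bu(e^{s\Ad(u)Z})u$. Hence, by lemma \ref{anchor},
\begin{equation}\label{dPsi}
\tfrac{d}{ds}\big|_{s=0}\Psi(ge^{sZ})=\pi^\natural(\alpha_{\Ad(u)Z}),
\end{equation}
and $\Psi$ is a submersion. The closed subgroup $R$ acts properly on $G_0/K$. It
acts freely because $B$ has no nontrivial compact subgroup. Thus $\Psi$ induces a
diffeomorphism $R\backslash G_0/K\to S_\w$. The principal bundle $G_0/K\to S_\w$ has
contractible fiber and so has a section. This exhibits $S_\w$ as a retract of the
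contractible space $G_0/K$.

(b) Let $x\in S_\w$ be fixed by $T_w$, and write $x=\ell mn$ with
$\ell\in N^-\cap wN^-w^{-1}$, $m\in\w H$, and $n\in N^+$. Uniqueness of this
factorization shows that $\ell$ commutes with $T_w$. Choose $\rho\in\h_\R$ in the
open positive chamber, which then also contains $\theta\rho$. Since
$\w\w^\theta=1$, the map $\Ad(w)\theta$ is an involution of $\t$, and
$V=i(\rho+\Ad(w)\theta\rho)$ lies in $\t_w$. For every root $\beta$ occurring in
$N^-\cap wN^-w^{-1}$, both $\beta$ and $w^{-1}\beta$ are negative, so
\[
-i\beta(V)=\beta(\rho)+(w^{-1}\beta)(\theta\rho)<0 .
\]
It follows that $\ell=1$ and $\w^{-1}x\in HN^+\cap U=T$. So $x\in N_U(T)$, and
$x=\w$.

(c) The torus $T$ preserves $X$ and normalizes $B$, so $t\cdot S_\w=S_{t\cdot\w}$.
Suppose that $e^V\w\in X$ with $V\in\t$ small. Then $\tau(e^V)=e^{-V}$, hence
$\tau(V)=-V$ and $e^V\w=e^{V/2}\cdot\w$. The $T$-orbits in $X\cap w$ are therefore
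open. The sets $T\cdot S_\w$ are their preimages under the continuous map
$X\cap\Sigma_w\to X\cap w$ which takes the unitary part of the middle factor. These
sets are open and connected, and they partition the layer.
\end{proof}

\section{Comments\label{comments}}

If $\theta$ is inner, then it acts trivially on $T$, because it preserves the
positive roots. In that case $T$ fixes every $\w\in X\cap T$, and theorem
\ref{structure}(c) says that each component of the open layer $X\cap\Sigma_1$ is a
single symplectic leaf.

The formulas of \cite{Caine} and \cite{CP} are written with the operator $\H$ which
is $\pm i$ on $\n_\pm$ and zero on $\h$. For $P=P_-+P_\h+P_+\in\u$, the identity
$iP=(2iP_-+iP_\h)+\H P$ is the decomposition of $iP$ along $\b+\u$. If
$P,P'\in\Ad(u)(i\p)$, then $\alpha_{iP}$ sends $\kappa(Y)$ to $\langle P,Y\rangle$
for $Y\in\u$, and lemma \ref{anchor} gives
$\pi(\alpha_{iP},\alpha_{iP'})=\langle\H P,P'\rangle$ at $u\cdot1$. This is the
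expression in \cite[Theorem 1]{Caine}, so the signs and normalizations agree.

The identification made in \cite[\S4]{CP} also follows. Let $\omega$ be the
symplectic form of $S_\w$, with the convention
$\omega(\pi^\natural\alpha,\cdot)=\alpha$. Take $y,z\in\p$, regarded as left
invariant vectors at $g\in G_0$, and put $u=\bu(\w_1g)$. By (\ref{dPsi}) and the
identity above,
\[
(\Psi^*\omega)(y,z)=(\Ad(u)y,\,-i\H\Ad(u)z)=\langle\H\Ad(u)y,\Ad(u)z\rangle .
\]
This is the two-form $\omega_{\w_1}$ of \cite[\S2]{CP}. If $\w_1g=\ell au$, then
$\Psi(g)=(\ell a)^{-1}\cdot\w$, and so $\mu(\Psi(g))=-\langle i\log a,\cdot\rangle$.
This is their momentum map, up to the sign that comes from letting $T_w$ act on the
right.

\section{An Example\label{example}}

Let $U=\mathrm{SU}(2)$, let $\theta$ be conjugation by $\diag(i,-i)$, and take the
usual triangular decomposition. Then $M$ is the hyperboloid
\[
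\left\{\begin{pmatrix}p&-\bar c\\ c&q\end{pmatrix}\colon
p,q\in\R,\ c\in\C,\ pq+|c|^2=1\right\},
\]
and $X$ is the sphere cut out by $p=q$. The group $B$ multiplies $p$ by positive
numbers. Its orbits are the open sets $p>0$ and $p<0$, and the lines on which $p=0$
and $c$ is constant. Intersecting them with $X$ gives the leaves: two open
hemispheres, centered at $\w=\pm1$, and the individual points of the equator. On
either hemisphere $T_w=T$ acts by rotation and $h=\diag(|p|,|p|^{-1})$. The Killing
form is four times the trace form, so for $V=\diag(i,-i)$ theorem \ref{main} gives
$\mu_V=-4\log|p|$.

\end{document}
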